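\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\bs}{\backslash}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Convergence of Eisenstein Series on Loop Groups]{A Short Proof of the Convergence of Eisenstein Series on Loop Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

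\begin{abstract}
We give a short proof of D.~Liu's theorems on the convergence and the constant terms of Eisenstein series on adelic loop groups over a number field. By counting points on projective lines, we show that the terms lying in a Siegel set make up at least half of the sum, and that their number is bounded. The argument gives convergence everywhere under the affine Godement criterion for every number field, as Liu conjectured.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The theory of Eisenstein series on a reductive group begins with two facts: the series converge in Godement's range, and their constant terms are given by the Gindikin--Karpelevich formula \cite{Lan, MW}. H.~Garland \cite{Gar2, Gar3} extended both to loop groups over $\Q$, and D.~Liu \cite{Liu} treated number fields. Their proofs have two stages. The first estimates the constant term, a sum over the affine Weyl group, and gives convergence almost everywhere. The second compares the series with its constant term by bounding the norms of unipotent elements on Demazure modules. The second stage is long, and over a general number field it loses part of the range.

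In this paper we bound the series directly, and one elementary argument replaces the estimates of both stages. The constant term is then obtained by integrating term by term.

We keep the notation of \cite{Liu}, which is recalled in Section 2. Let $F$ be a number field with adele ring $\A$ and idele group $\I$. Let $G$ be a simple, simply connected Chevalley group with maximal torus $T$, Coxeter number $h$ and dual Coxeter number $h^\vee$. An element of the adelic loop group $\wt G(\A\la t\ra)=\wh G(\A\la t\ra)\rtimes\sigma(\I)$ can be written $g=zp\sigma(\q)k$, with $z\in\I$ central, $p\in G(\A\la t\ra_+)$, $\q\in\I$ and $k\in\wh K$. For $s\in\C$ and an unramified cusp form $f$ on $G(\A)$ put
\[
h_s(g)=|z|^s,\qquad \wt f_s(g)=|z|^sf(p|_{t=0}).
\]
With $\Gamma=\wh G(F\la t\ra)$ and $P(F)=\wh G(F\la t\ra_+)$, the Eisenstein series and its constant term are
\[
E(s,f,g)=\sum_{\gamma\in P(F)\bs\Gamma}\wt f_s(\gamma g),\qquad
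E_{\wh B}(s,f,g)=\int_{\wh U(F)\bs\wh U(\A)}E(s,f,ug)\,du .
\]
Replacing $\wt f_s$ by $h_s$ defines $E(s,h,g)$ and $E_{\wh B}(s,h,g)$. For $\eta>0$ let $\sigma_\eta=\{\sigma(\q):|\q|\ge1+\eta\}$.

\begin{theorem}\label{main}
$($i$)$ If $\re s>2h^\vee$ and $|\q|>1$, then $E(s,f,g)$ and $E(s,h,g)$ converge absolutely at every $g\in\wh G(\A\la t\ra)\sigma(\q)$. The functions $E(s,f,ug)$ and $E(s,h,ug)$ of $u\in\wh U(F)\bs\wh U(\A)$ are bounded and measurable.

$($ii$)$ Let $\varepsilon,\eta>0$ and let $\Omega\subset T(\A)$ be compact. Both series, and the integrals defining their constant terms, converge absolutely and uniformly for $\re s\ge2h^\vee+\varepsilon$ and $g\in\wh U(\A)\Omega\sigma_\eta\wh K$.

$($iii$)$ For $\re s>2h^\vee$, $|\q|>1$ and $a\in\wh T(\A)$,
\[
E_{\wh B}(s,h,a\sigma(\q))=\sum_{w\in W\bs\wt W}(a\sigma(\q))^{\wt\rho+w^{-1}(sL-\wt\rho)}c_w(s),
\]
where $w$ runs over the representatives of minimal length,
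\[
c_w(s)=\prod_{\beta\in\wt\Phi_+\cap w\wt\Phi_-}\frac{\Lambda_F(\la sL-\wt\rho,\beta^\vee\ra)}{\Lambda_F(\la sL-\wt\rho,\beta^\vee\ra+1)},
\]
and $\Lambda_F$ is the completed Dedekind zeta function, including the discriminant factor.
\end{theorem}

Uniform convergence in (ii) refers, as in the proofs of \cite{Liu}, to the arrangement by Bruhat cells: the sum of the absolute values of the terms in cells of length greater than $l$ tends to zero uniformly as $l\to\infty$. Some such arrangement is necessary, because $\wh U(F)\sigma(F^\times)$ preserves the domain and permutes the terms of each cell transitively. On a fundamental set for this group no arrangement is needed (Remark \ref{termwise}).

Theorem 1.1 of \cite{Liu} assumes $\re s>h+h^\vee$. It gives measurability and convergence almost everywhere, the assertion of (ii) about constant terms, and (iii). Theorems 1.2 and 1.3 there give uniform convergence of the series under further restrictions: either $\re s$ exceeds a constant depending on $\q$, or both $\re s$ and $|\q|$ exceed constants depending on $F$. Liu conjectured that these restrictions can be dropped, and proved this for $F=\Q$. Since $h^\vee\le h$, Theorem \ref{main} contains all three theorems and the conjecture for number fields.

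We deduce it from a bound for the series induced from the Borel subgroup. Write $\phi_\mu(uak)=a^\mu$ in Iwasawa coordinates. Put $y_i=\phi_{\alpha_i}$ for the simple affine roots $\alpha_0,\ldots,\alpha_n$. For $0<\theta\le1$ and $\eta>0$ define the Siegel set
\[
\Sg(\theta,\eta)=\{g\in\wh G(\A\la t\ra)\sigma_\eta:\ y_i(g)\ge\theta\text{ for }i=0,\ldots,n\}.
\]

\begin{theorem}\label{borel}
Let $\mu\in\wt\fh_\R^*$ satisfy Godement's criterion $\la\mu,\alpha_i^\vee\ra>2$, $i=0,\ldots,n$. For every Siegel set $\Sg$ there is a constant $C$ such that
\[
\sum_{\gamma\in\wh B(F)\bs\Gamma}\phi_\mu(\gamma g)\le C\phi_\mu(g),\qquad g\in\Sg.
\]
In particular, the Eisenstein series induced from an unramified quasi-character in Godement's range converges absolutely wherever $|\q|>1$.
\end{theorem}

The idea is as follows. For each $i$ the index set $\wh B(F)\bs\Gamma$ is a disjoint union of projective lines. On each line, the terms with $y_i<\theta$ add up to a small fraction of the largest term, provided $\theta$ is small. So the terms with $\gamma g\notin\Sg(\theta,\eta)$ make up at most half of the sum. The other terms are bounded in number and in size.

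Let us indicate what is borrowed. Improving a point one simple root at a time is the classical method of reduction theory; see \cite{God, Har}, and \cite{Gar1} for loop groups. Bounding a parabolic series by a Borel series is also standard \cite{MW, Gar4}. The integral in Section 3.2 is Langlands' computation \cite{Lan}, as adapted in \cite{Gar2, Liu}. The closest earlier approach to convergence is that of Carbone, Garland, Lee, Liu and Miller \cite{CGLLM} for non-affine Kac--Moody groups over $\R$. They iterate a rank one estimate along a reduced word and then sum over the Weyl group. This requires a combinatorial hypothesis which fails even for some finite root systems. Our point of departure is to use the rank one estimate to compare the series with itself.

Over function fields there is a short passage from the constant term to convergence everywhere \cite{LL, LLO}, but it depends on the absence of archimedean places. Over $\Q$ the cuspidal series is known to converge for all $s$ \cite{GMP}; that proof takes convergence in a half plane as an input.

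\section{Affine Root Systems and Loop Groups}

This section fixes notation and lists the structure theory that we assume.

\subsection{Roots and the affine Weyl group}

We refer to \cite{Kac}. Let $\Phi\subset\fh^*$ be the root system of $G$, with simple roots $\alpha_1,\ldots,\alpha_n$, highest root $\wt\alpha$, Weyl group $W$ and half sum of positive roots $\rho$. Let $\wt\fh=\fh\oplus\C c\oplus\C d$. Elements of $\fh^*$ vanish on $c$ and $d$, while $L,\delta\in\wt\fh^*$ vanish on $\fh$ and are dual to $c,d$. The affine root system $\wt\Phi$ has the additional simple root $\alpha_0=\delta-\wt\alpha$, and its Weyl group $\wt W$ is generated by the simple reflections $r_0,\ldots,r_n$. The weight $\wt\rho=\rho+h^\vee L$ takes the value $1$ on every simple coroot. The positive real roots are
\begin{equation}\label{roots}
\alpha+m\delta,\qquad \alpha\in\Phi_+\cup(\delta-\Phi_+),\quad m\ge0,
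\end{equation}
and each $\alpha$ here is a sum of fewer than $h$ simple roots.

For each $w\in\wt W$ fix a reduced expression $w=r_{i_l}\cdots r_{i_1}$, and put
\[
w_j=r_{i_j}\cdots r_{i_1},\qquad \beta_j=w_{j-1}^{-1}\alpha_{i_j}=-w_j^{-1}\alpha_{i_j},\qquad
\beta_j'=-w\beta_j=r_{i_l}\cdots r_{i_{j+1}}\alpha_{i_j}.
\]
The $\beta_j$ are the $l$ distinct elements of $\wt\Phi_+\cap w^{-1}\wt\Phi_-$, and the $\beta_j'$ are those of $\wt\Phi_+\cap w\wt\Phi_-$. For $\mu\in\wt\fh^*$ write $\mu_i=\la\mu,\alpha_i^\vee\ra$. Summing $w_{j-1}^{-1}\mu-w_j^{-1}\mu=\mu_{i_j}\beta_j$ over $j$ gives
\begin{equation}\label{tele}
\mu-w^{-1}\mu=\sum_{j=1}^l\mu_{i_j}\beta_j .
\end{equation}

\subsection{Adelic loop groups}

Let $\A\la t\ra$ be the restricted product of the $F_v((t))$ with respect to the $\mathcal O_v((t))$, and let $F\la t\ra=F((t))\cap\A\la t\ra$. A subscript $+$ denotes the subring of power series. The group $\wh G$ is the central extension of the loop group given by the tame symbol, and $\sigma(\q)$ acts on it by $t\mapsto\q t$. The extension splits over power series. The group $\wh U$ consists of the power series loops whose value at $t=0$ lies in the standard maximal unipotent subgroup of $G$. The torus $\wh T$ is the product of $T$ and the central $\mathbb G_m$. We put $\wh B=\wh T\wh U$ and $\wt T=\wh T\times\sigma(\mathbb G_m)$. Finally $\wh K=\prod_v\wh K_v$ is the analogue of a maximal compact subgroup.

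We use the following standard facts; see \cite{IM, Gar1, Kumar}, and \cite[\S3]{Liu} for the adelic notation. None of them involves an estimate.

\smallskip
({\bf A}) \emph{Iwasawa decomposition.} One has $\wt G(\A\la t\ra)=\wh U(\A)\wt T(\A)\wh K$. Let $H:\wt T(\A)\to\wt\fh_\R$ be the homomorphism with $H(\lambda(z))=(\log|z|)\lambda$ for every cocharacter $\lambda$. It extends to a well-defined function by $H(uak)=H(a)$. Thus
\[
\phi_\mu(g)=e^{\la\mu,H(g)\ra},\qquad h_s=\phi_{sL},\qquad \phi_\delta=|\q|\ \text{ on }\wh G(\A\la t\ra)\sigma(\q).
\]
By the product formula $H$ is left $\wh B(F)$-invariant.

\smallskip
({\bf B}) \emph{Rank one subgroups.} For $0\le i\le n$ there is a homomorphism $\varphi_i:SL_2\to\wh G$, on rational and on adelic points. It maps the upper unipotent group onto the root group $U_{\alpha_i}$, the matrix $\mathrm{diag}(z,z^{-1})$ to $\alpha_i^\vee(z)$, and the standard maximal compact subgroup of $SL_2(\A)$ into $\wh K$. An element $a\in\wt T$ acts on its image as $\mathrm{diag}(\alpha_i(a),1)$ acts on $SL_2$ by conjugation. Moreover $\wh U=N_i\rtimes U_{\alpha_i}$, where $N_i$ is normalized by the image of $\varphi_i$. The set $P_i(F)=\wh B(F)\varphi_i(SL_2(F))$ is a group, and taking the bottom row identifies $\wh B(F)\bs P_i(F)$ with $\PP^1(F)$. For $i\ge1$ one has $P_i(F)\subset P(F)$.

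\smallskip
({\bf C}) \emph{Bruhat decomposition.} Put
\[
\dot r_i(\xi)=\varphi_i\mat{0}{-1}{1}{\xi},\qquad
\dot w(\xi_1,\ldots,\xi_l)=\dot r_{i_l}(\xi_l)\cdots\dot r_{i_1}(\xi_1),\qquad \dot w=\dot w(0).
\]
The elements $\dot w(\xi)$, with $w\in\wt W$ and $\xi\in F^{l(w)}$, form a set of representatives for $\wh B(F)\bs\Gamma$. Those with $w$ of minimal length in $Ww$, that is with $w^{-1}\Phi_+\subset\wt\Phi_+$, form a set of representatives for $P(F)\bs\Gamma$. In either quotient, the cosets with a given $w$ form the \emph{cell} of $w$. Up to sign, the $\xi_j$ are the root coordinates of $\dot w^{-1}\dot w(\xi)$ in the group $U_w=U_{\beta_l}\cdots U_{\beta_1}$. There is a unique factorization $\wh U=U_w'U_w$, where $U_w'=\wh U\cap\dot w^{-1}\wh U\dot w$.

\smallskip
({\bf D}) \emph{The measure.} For $m\ge1$ let $\wh U^{(m)}$ be the kernel of reduction modulo $t^m$. Then $\wh U/\wh U^{(m)}$ is a finite dimensional unipotent group, and for each $w$ one has $\dot w\wh U^{(m)}\dot w^{-1}\subset\wh U^{(1)}$ when $m$ is large. The measure $du$ on $\wh U(F)\bs\wh U(\A)$ is the projective limit of the invariant probability measures for these quotients. In root coordinates it is the product of the Haar measures of mass $1$ on $\A/F$.

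\smallskip
For a row vector $\omega\in\A^2$ put $\|\omega\|=\prod_v\|\omega_v\|_v$. Here $\|\cdot\|_v$ is the maximum norm at a finite place, the Euclidean norm at a real place, and the square of the Hermitian norm at a complex place.

\begin{lemma}\label{rankone}
Given $g\in\wt G(\A\la t\ra)$ and $i$, there is $b=\mat{z}{z'}{0}{1}\in GL_2(\A)$ with $|z|=y_i(g)$ such that
\[
H(\varphi_i(M)g)=H(g)-\log\|(0,1)Mb\|\cdot\alpha_i^\vee,\qquad M\in SL_2(\A).
\]
\end{lemma}

\begin{proof}
Write $g=u\,\varphi_i\mat{1}{z'}{0}{1}ak$ with $u\in N_i(\A)$, $a\in\wt T(\A)$, $k\in\wh K$, and let $z=\alpha_i(a)\in\I$. By (B),
\[
\varphi_i(M)g\in N_i(\A)\,a\,\varphi_i(M')\wh K,\qquad M'=\mathrm{diag}(z^{-1},1)Mb .
\]
The Iwasawa decomposition of $SL_2(\A)$ gives $H(\varphi_i(M'))=-\log\|(0,1)M'\|\cdot\alpha_i^\vee$, and $M'$ has the same bottom row as $Mb$.
\end{proof}

\section{Eisenstein Series and Their Constant Terms}

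Here we integrate the part of the series that belongs to a single cell. This is a finite dimensional computation, and the convergence proof does not depend on it.

\subsection{Decomposition into cells}

Let $w$ be of minimal length in $Ww$, let $l=l(w)$, and put
\[
E_w(s,h,g)=\sum_{\xi\in F^l}h_s(\dot w(\xi)g)=\sum_{\gamma\in U_w'(F)\bs\wh U(F)}h_s(\dot w\gamma g).
\]
By (C), $E(s,h,g)$ is the sum of these series over $w$.

By (D), the functions $h_s(\dot w(\xi)ug)$ and $\wt f_s(\dot w(\xi)ug)$ of $u\in\wh U(\A)$ factor through $(\wh U/\wh U^{(m)})(\A)$ for some $m$ depending only on $w$. They are Borel functions on this group, since an Iwasawa decomposition of $\dot w(\xi)ug$ results from $l$ successive Iwasawa decompositions in $SL_2(\A)$, as in Lemma \ref{rankone}.

\subsection{The constant term of a cell}

\begin{lemma}\label{cell}
For $\re s>h^\vee$ and $w$ as above,
\[
\int_{\wh U(F)\bs\wh U(\A)}E_w(s,h,ug)\,du=c_w(s)\,\phi_{\wt\rho+w^{-1}(sL-\wt\rho)}(g).
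\]
\end{lemma}

\begin{proof}
For real $s$ the integrands below are positive, and this case justifies the computation for complex $s$. Work modulo $\wh U^{(m)}$. The function $u\mapsto h_s(\dot wug)$ is left $U_w'(\A)$-invariant and $U_w'(F)\bs U_w'(\A)$ has volume $1$. So the integral unfolds to
\begin{equation}\label{unfold}
\int_{U_w(\A)}h_s(\dot wug)\,du=\int_{\A^l}\phi_{sL}\big(\dot r_{i_l}(\xi_l)\cdots\dot r_{i_1}(\xi_1)g\big)\,d\xi .
\end{equation}
Recall the classical integral for $SL_2$ \cite{Lan}:
\[
\int_\A\|(1,\xi)\|^{-\nu-1}d\xi=\frac{\Lambda_F(\nu)}{\Lambda_F(\nu+1)},\qquad\re\nu>1 .
\]
By Lemma \ref{rankone}, $\phi_{\wt\rho+\lambda}(\dot r_i(\xi)g)=\phi_{\wt\rho+\lambda}(g)\|(z,z'+\xi)\|^{-\lambda_i-1}$ with $|z|=\phi_{\alpha_i}(g)$. The substitution $\xi\mapsto z\xi-z'$ therefore gives, for every $g$,
\[
\int_\A\phi_{\wt\rho+\lambda}(\dot r_i(\xi)g)\,d\xi=\frac{\Lambda_F(\lambda_i)}{\Lambda_F(\lambda_i+1)}\,\phi_{\wt\rho+r_i\lambda}(g),\qquad\re\lambda_i>1 .
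\]
Apply this to $\xi_l,\ldots,\xi_1$ in turn in (\ref{unfold}), starting from $\lambda=sL-\wt\rho$. The argument of $\Lambda_F$ at $\xi_j$ is $\la sL-\wt\rho,(\beta_j')^\vee\ra$, so it remains to check that its real part exceeds $1$. Since $w^{-1}\Phi_+\subset\wt\Phi_+$ and $w^{-1}\beta'_j<0$, we have $\beta_j'=k\delta-\alpha$ with $\alpha\in\Phi_+$ and $k\ge1$. Hence $(\beta_j')^\vee=k'c-\alpha^\vee$ with $k'\ge1$. The argument is thus $k'(s-h^\vee)+\la\rho,\alpha^\vee\ra$, and $\la\rho,\alpha^\vee\ra\ge1$.
\end{proof}

\section{Absolute Convergence of Eisenstein Series}

We now prove the two theorems. Let $X=\wh B(F)\bs\Gamma$. For $x=\wh B(F)\gamma$ we write $H(xg)$ for $H(\gamma g)$, and similarly for $\phi_\mu$, $y_i$ and membership in a Siegel set. The fibres of $X\to P_i(F)\bs\Gamma$ are called \emph{$i$-lines}.

\subsection{Points on a projective line}

The next lemma is geometry of numbers in dimension two. Part (c) is an adelic form of a familiar count in the upper half plane; compare \cite[Lemma 2.10]{Iw}.

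\begin{lemma}\label{line}
There is a constant $C_F$, depending only on $F$, such that the following hold for every $g\in\wt G(\A\la t\ra)$, every $i$ and every $i$-line $\ell$.

$(a)$ If $x,x'\in\ell$ are distinct, then $H(x'g)=r_iH(xg)-\tau\alpha_i^\vee$ with $\tau\ge0$.

$(b)$ Some $x\in\ell$ satisfies $y_i(xg)\ge1/C_F$.

$(c)$ For $0<\theta\le1$, at most $C_F/\theta$ points $x\in\ell$ satisfy $y_i(xg)\ge\theta$.
\end{lemma}

\begin{proof}
Choose $\wh B(F)\gamma\in\ell$ and apply Lemma \ref{rankone} to $\gamma g$. This identifies $\ell$ with $\PP^1(F)$ and shows that $H(xg)$ is constant on $\ell$ modulo $\R\alpha_i^\vee$. If $x$ corresponds to $\omega\in F^2\smallsetminus\{0\}$, then
\begin{equation}\label{y}
y_i(xg)=\frac{|\det b|}{\|\omega b\|^2}.
\end{equation}
For distinct $x,x'$ the product formula gives $|\det(\omega,\omega')|=1$, so
\begin{equation}\label{chord}
\sqrt{y_i(xg)\,y_i(x'g)}=\prod_vD_v,\qquad D_v=\frac{|\det(\omega b_v,\omega'b_v)|_v}{\|\omega b_v\|_v\,\|\omega'b_v\|_v}\le1 .
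\end{equation}

(a) The equation holds for some real $\tau$. Pairing it with $\alpha_i$ gives $e^{-2\tau}=y_i(xg)y_i(x'g)\le1$.

(b) Multiplying $b$ by an idele does not change (\ref{y}), so assume $|\det b|=1$. Fix a compact set $Z\subset\A^2$ whose volume exceeds that of $\A^2/F^2$. The set $Zb^{-1}$ has the same volume, so two of its points differ by a nonzero $\omega\in F^2$. Then $\omega b$ lies in the compact set $Z-Z$, on which $\|\cdot\|$ is bounded.

(c) Send $x$ to the class of $(\omega b_v)_{v|\infty}$ in $\prod_{v|\infty}\PP^1(F_v)$. This is a product of circles and spheres of total dimension $N=[F:\Q]$. By (\ref{chord}), two of the points being counted satisfy $\prod_{v|\infty}D_v\ge\theta$. For $v|\infty$, $D_v$ is the chordal distance in $\PP^1(F_v)$ raised to the power $[F_v:\R]$. So the two images are at distance at least $\theta^{1/N}$ in some factor. By volume, a set with this separation has $O(1/\theta)$ elements.
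\end{proof}

\subsection{Estimates on Siegel sets}

Let $\mu$ be as in Theorem \ref{borel}. For $\kappa>0$ put
\[
X(g,\kappa)=\{x\in X:\ \phi_\mu(xg)\ge\kappa\,\phi_\mu(g)\}.
\]
Part (c) of the next lemma is a form of Siegel's finiteness property; compare \cite[\S21]{Gar1}. The proof follows the Iwasawa component along a reduced word, which is a well-known device. Related estimates appear in \cite{GMP} and in the proof of \cite[Theorem 3.5]{CGLLM}.

\begin{lemma}\label{siegel}
Let $g$ vary in $\Sg=\Sg(\theta,\eta)$. The following bounds are independent of $g$.

$(a)$ There is a constant $A$ such that $\phi_\mu(xg)\le A\phi_\mu(g)$ for all $x\in X$.

$(b)$ For each $\kappa>0$, the set $X(g,\kappa)$ has bounded cardinality and lies in cells of bounded length.

$(c)$ The number of $x\in X$ with $xg\in\Sg$ is at most a constant $A'$.
\end{lemma}

\begin{proof}
Let $x=\wh B(F)\dot w(\xi)$ and $l=l(w)$. Put $x_j=\wh B(F)\dot r_{i_j}(\xi_j)\cdots\dot r_{i_1}(\xi_1)$, so that $x_0$ is the trivial coset and $x_l=x$. The points $x_{j-1}$ and $x_j$ are distinct and lie on one $i_j$-line. By Lemma \ref{line}(a) and induction there are $\tau_1,\ldots,\tau_l\ge0$ with
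\begin{equation}\label{path}
w_j^{-1}H(x_jg)=H(g)+\sum_{k\le j}\tau_k\beta_k^\vee,\qquad 0\le j\le l.
\end{equation}
Put $p_j=\la\beta_j,H(g)\ra$. Pairing the case $j=l$ with $w^{-1}\mu$ and using (\ref{tele}), we get
\[
\log\frac{\phi_\mu(g)}{\phi_\mu(xg)}=\sum_{j=1}^l\Big(\mu_{i_j}p_j+\la\mu,(\beta_j')^\vee\ra\tau_j\Big).
\]
The coefficient of each $\tau_j$ exceeds $1$. Since $g\in\Sg$, the root (\ref{roots}) takes a value at least $m\log(1+\eta)+h\log\theta$ on $H(g)$. The $\beta_j$ are distinct, so $p_j\ge1$ for all but a bounded number of $j$, and for these $j$ we have $\mu_{i_j}p_j\ge1+|p_j|$. The exceptional $p_j$ lie in $[h\log\theta,1]$. Hence, for a constant $A$ independent of $g$ and $x$,
\begin{equation}\label{drop}
\log\frac{\phi_\mu(g)}{\phi_\mu(xg)}\ \ge\ \sum_{j=1}^l\big(1+|p_j|+\tau_j\big)-\log A .
\end{equation}
This proves (a).

If $x\in X(g,\kappa)$, then (\ref{drop}) shows that $l$, the $|p_j|$ and the $\tau_j$ are at most $\log(A/\kappa)$. In particular $w$ lies in a fixed finite set. Pairing (\ref{path}) with $-\beta_j=w_j^{-1}\alpha_{i_j}$ shows that
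\[
\log y_{i_j}(x_jg)=-p_j-\sum_{k\le j}\tau_k\la\beta_j,\beta_k^\vee\ra
\]
is bounded. By Lemma \ref{line}(c), once $w$ and $x_{j-1}$ are given there are boundedly many choices for $x_j$. This proves (b).

Finally, let $x=\wh B(F)\gamma$ with $\gamma g\in\Sg$. Apply (a) to the point $\gamma g$ and the coset of $\gamma^{-1}$. This gives $\phi_\mu(g)\le A\phi_\mu(\gamma g)$, so $x\in X(g,1/A)$. Thus (c) follows from (b).
\end{proof}

\subsection{Convergence of the series}

\begin{proof}[Proof of Theorem \ref{borel}]
Let $g\in\Sg=\Sg(\theta,\eta)$. On each $i$-line $\ell$ choose a point $x_\ell$ as in Lemma \ref{line}(b). Since $H$ varies on $\ell$ only in the direction $\alpha_i^\vee$,
\begin{equation}\label{ratio}
\frac{\phi_\mu(xg)}{\phi_\mu(x_\ell g)}=\Big(\frac{y_i(xg)}{y_i(x_\ell g)}\Big)^{\mu_i/2}\le\big(C_F\,y_i(xg)\big)^{\mu_i/2},\qquad x\in\ell .
\end{equation}
Apply Lemma \ref{line}(c) to the ranges $2^{-k-1}\theta\le y_i<2^{-k}\theta$. Since $\mu_i>2$,
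\begin{equation}\label{contract}
\sum_{\substack{x\in\ell\\ y_i(xg)<\theta}}\frac{\phi_\mu(xg)}{\phi_\mu(x_\ell g)}
\le\sum_{k\ge0}\frac{2^{k+1}C_F}{\theta}\Big(\frac{C_F\theta}{2^k}\Big)^{\mu_i/2}=O(\theta^{\mu_i/2-1}),
\end{equation}
where the implied constant depends only on $F$ and $\mu$. Decreasing $\theta$ enlarges $\Sg$, so we may assume that this bound is at most $1/(2n+2)$ for every $i$.

Fix $\kappa>0$ and let $S=\sum_{x\in X(g,\kappa)}\phi_\mu(xg)$. This is a finite sum by Lemma \ref{siegel}(b). By parts (a) and (c) of that lemma, the terms with $xg\in\Sg$ contribute at most $AA'\phi_\mu(g)$.

Every other term has $y_i(xg)<\theta$ for some $i$, because $\Gamma$ does not change $\q$. If $\ell$ is the $i$-line through such an $x$, then $\phi_\mu(x_\ell g)\ge\phi_\mu(xg)$ by (\ref{contract}), so $x_\ell$ also belongs to $X(g,\kappa)$. For a fixed $i$ the lines are disjoint, and so the points $x_\ell$ are distinct. Summing over these lines with (\ref{contract}), we see that the terms with $y_i(xg)<\theta$ contribute at most $S/(2n+2)$. There are $n+1$ values of $i$. Hence
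\[
S\le AA'\phi_\mu(g)+\tfrac12S ,
\]
that is, $S\le2AA'\phi_\mu(g)$. Letting $\kappa\to0$ proves the inequality.

The last assertion follows because the terms of that series have absolute value $\phi_\mu(\gamma g)$, with $\mu$ the real part of the quasi-character, and every $g$ with $|\q|>1$ lies in some Siegel set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Cusp forms on the semisimple group $G$ are bounded \cite[\S I.2]{MW}, so $|\wt f_s|\le\|f\|_\infty h_{\re s}$. It is therefore enough to estimate the series for $h_s$. Put
\[
\mathcal S=\wh U(\A)\Omega\sigma_\eta\wh K,\qquad s_0=2h^\vee+\frac\varepsilon2,\qquad
\mu=\frac{s_0}{h^\vee}\,\wt\rho=s_0L+\frac{s_0}{h^\vee}\,\rho .
\]
Then $\mu_i>2$ for all $i$, and $\mathcal S$ lies in a Siegel set. Since $\la\mu,d\ra=0$, we have $\phi_\mu\le C_1$ on $\mathcal S$ for some constant $C_1$.

Let $g\in\mathcal S$. Among the points of $X$ lying over a coset $P(F)\gamma$, choose one, $x_\gamma$, at which $\phi_\mu(xg)$ is largest. This is possible by Lemma \ref{siegel}(b). For $1\le i\le n$ the $i$-line through $x_\gamma$ lies over the same coset. By (\ref{ratio}), $x_\gamma$ maximizes $y_i$ on that line, so $y_i(x_\gamma g)\ge1/C_F$. As $\rho$ is a positive combination of $\alpha_1,\ldots,\alpha_n$, it follows that $\phi_\rho(x_\gamma g)$ is bounded below by a positive constant. Thus
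\begin{equation}\label{compare}
h_{s_0}(\gamma g)=\phi_{s_0L}(x_\gamma g)\le C_2\,\phi_\mu(x_\gamma g).
\end{equation}
Theorem \ref{borel} now gives $E(s_0,h,g)\le C_3$ on $\mathcal S$. Hence, for $0<\kappa\le1$, $\re s\ge2h^\vee+\varepsilon$ and $g\in\mathcal S$,
\begin{equation}\label{tail}
\sum_{\substack{\gamma\in P(F)\bs\Gamma\\ h_1(\gamma g)\le\kappa}}|h_s(\gamma g)|\le C_3\,\kappa^{\varepsilon/2}.
\end{equation}
If instead $h_1(\gamma g)>\kappa$, then $x_\gamma\in X(g,\kappa^{s_0}/(C_1C_2))$ by (\ref{compare}). By Lemma \ref{siegel}(b) these cosets are bounded in number and lie in cells of bounded length, independently of $s$ and $g$. This proves that the series converge absolutely and uniformly. The set $\mathcal S$ is stable under $\wh U(\A)$ and $du$ is a probability measure, so the same bounds hold for the integrals. The integrands are measurable by Section 3.1, and they are bounded for each $s$ by (\ref{tail}), (\ref{compare}) and Lemma \ref{siegel}(a). This proves (ii).

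Any $g$ with $|\q|>1$ lies in some $\mathcal S$ after division by a central element $z\in\I$, which changes every term by the same factor $|z|^s$. So (i) follows. Finally, uniform convergence lets us integrate $E(s,h,ug)=\sum_wE_w(s,h,ug)$ cell by cell, and Lemma \ref{cell} gives (iii).
\end{proof}

\begin{remark}\label{termwise}
A fundamental set for $\wh U(F)\sigma(F^\times)$ in $\mathcal S$ can be taken of the form $U_0\Omega\sigma(Q)\wh K$. Here $U_0\subset\wh U(\A)$ is relatively compact modulo every $\wh U^{(m)}$, and $\{\q\in Q:|\q|\le R\}$ is relatively compact in $\I$ for every $R$. On such a set the convergence is uniform for any enumeration of the individual terms.

Indeed, by (\ref{tail}) it suffices to show that only finitely many cosets satisfy $h_1(\gamma g)>\kappa$ for some $g\in U_0\Omega\sigma(Q)$. They lie in finitely many cells, so fix the cell of some $w\ne1$. The word attached to $x_\gamma$ has a root $\beta_j\notin\Phi$, so the bound on $p_j$ from (\ref{drop}) bounds $|\q|$. Thus $g$ stays in a set that is relatively compact modulo every $\wh U^{(m)}$. Now $h_1(\gamma g)=|g^{-1}\gamma^{-1}v_L|^{-1}$, where $v_L$ is a highest weight vector of weight $L$ and $|\cdot|$ is the product of the $\wh K_v$-invariant norms \cite{Gar1, Liu}. The vectors $\gamma^{-1}v_L$ lie in the finite dimensional, $\wh U\wt T$-stable sum of the weight spaces of weights $\ge w^{-1}L$. Hence, for any fixed $g_0\in U_0\Omega\sigma(Q)$, the ratio $h_1(\gamma g)/h_1(\gamma g_0)$ is bounded. So $h_1(\gamma g_0)$ is bounded below by a positive constant, and the convergence of $E(s_0,h,g_0)$ leaves finitely many $\gamma$.
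\end{remark}

\end{document}
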